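# Study of $\Lambda_b^0\to\Lambda D$ decays to all orders in final-state rescattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $CP$ asymmetries of $\Lambda_b^0\to\Lambda D$ have so far been predicted from models of the strong phases, most recently from one-loop hadronic rescattering. We derive expressions for them that hold to all orders in the strong interaction and for every $D$ final state. Each asymmetry is an explicit function of $\tan\gamma$ and $CP$-averaged Lee–Yang parameters, with no free hadronic parameter. For the $CP$ eigenstates $D_\pm$, the largest asymmetry of any spin observable is fixed by $\gamma$ and the branching fractions. We also obtain $\tan^2\gamma$ in closed form from sixteen event counts of unpolarized baryons. No strong phase, flavor-tagged $D$ sample, charm-factory input or production asymmetry has to be supplied, and we prove that fewer angular bins or $D$ samples do not suffice without such inputs. Applied to the published rescattering results, the relations show that the direct asymmetries $0.28$ and $-0.14$ result from a cancellation between helicities. Asymmetries twice as large, $-0.57$ and $0.29$, are accessible without polarization and nearly reach the maximum.

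## I. Introduction

$CP$ violation has now been observed in baryon decays [1]. To decide whether the Cabibbo–Kobayashi–Maskawa (CKM) phase accounts for it, one must control the strong phases that enter every asymmetry. Decays to a neutral $D$ meson are well suited to this test. They involve only the interference of two tree amplitudes with relative weak phase $\gamma$ [2], and the electroweak corrections are negligible [3]. In $\Lambda_b^0\to\Lambda D$, the baryon spins provide the Lee–Yang parameters [4] as further observables [5].

These decays have been calculated in the bag model [6] and in perturbative QCD (PQCD) [7]. Li, Shang and Qin [8] added hadronic triangle diagrams to the factorizable amplitudes and obtained $a_{CP}^{\rm dir}(D_+)=0.28^{+0.07}_{-0.11}$ and $a_{CP}^{\rm dir}(D_-)=-0.14^{+0.06}_{-0.04}$. Their result rests on a single rescattering, a few intermediate states and a cutoff. The existing strategies for extracting $\gamma$ from this channel also need outside information. With only the rates and $\alpha$, the method of Ref. [7] takes the strong phases from a model, and the fit of Ref. [9] takes the $D$-decay parameters from charm data. Du *et al.* [10] expressed $\gamma$ through a cross ratio of the Lee–Yang parameters of flavor and $CP$ eigenstates. They concluded that the extraction becomes inaccessible at zero $\Lambda_b^0$ polarization, and the polarization at the LHC is compatible with zero [11].

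For $B$ mesons, it is known that the $D$ strong phases can be fitted together with $\gamma$ [12,13]. The production amplitudes can be binned in a model-independent way [14], and an abundant second channel can supply the flavor fractions [15]. The closest antecedent of our unpolarized result is due to Backus *et al.* [16]. They obtain $\cot^2\gamma$ from symmetric and antisymmetric combinations of $B\to DK$ Dalitz densities, after a subtraction that needs the flavor-tagged density and a fitted amplitude ratio. We use their combinations and remove the need for the subtraction.

Here we replace the model calculation of the asymmetries by exact relations. Section II derives the asymmetries, Eq. (7), their maximum, Eq. (8), and two formulas for $\gamma$, Eqs. (9) and (13). Section III applies them to the rescattering and PQCD results, and Section IV concludes. Appendix A proves that the data used in Eq. (13) are minimal.

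## II. Theoretical framework

We treat the $b$ decay at first order in $G_F$ and neglect the $O(\lambda^4)$ difference between its weak phase and $\gamma$, where $\lambda$ is the Wolfenstein parameter. We neglect $CP$ violation in the subsequent $D$, $K^0$ and $\Lambda$ evolution and decay. We take $\sin2\gamma\neq0$. No approximation is made for the strong interaction.

### A. Amplitudes to all orders in rescattering

The transitions $b\to c\bar us$ and $b\to u\bar cs$ produce opposite charm. Strong rescattering conserves charm and $CP$, so it cannot mix their weak phases. The helicity amplitudes are therefore

$$
\mathcal H_h(\Lambda_b^0\to\Lambda D^0)=a_h,\qquad 
\mathcal H_h(\Lambda_b^0\to\Lambda\bar D^0)=e^{-i\gamma}b_h,\qquad h=\pm. \tag{1}
$$

The spinors $a,b\in\mathbb C^2$ are arbitrary and contain all short- and long-distance effects. We normalize them to the branching fractions, $a^\dagger a=\mathcal B_{D^0}$ and $b^\dagger b=\mathcal B_{\bar D^0}$. The conjugate decays, with helicities reversed, follow from $\gamma\to-\gamma$.

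Let $\omega$ specify a $D$ decay: its mode, phase-space point and decay time. Write $\mathcal A_\omega$ and $\bar{\mathcal A}_\omega$ for the amplitudes of an initial $D^0$ and $\bar D^0$. Up to a common phase, they are interchanged under $CP$ conjugation $\omega\to\bar\omega$. A *sample* $f$ is any weight $\epsilon_f(\omega)\ge0$, including the efficiency. Its conjugate $\bar f$ has the weight $\epsilon_f(\bar\omega)$. A sample enters only through

$$
p_f=\int\epsilon_f|\mathcal A|^2,\qquad q_f=\int\epsilon_f|\bar{\mathcal A}|^2,\qquad c_f+is_f=\int\epsilon_f\,\mathcal A^*\bar{\mathcal A}. \tag{2}
$$

Under $f\to\bar f$, one has $p\leftrightarrow q$ and $s\to-s$. $CP$-conserving charm mixing is absorbed in these four numbers, as in Ref. [17]. The eigenstates $D_\pm$ have $p=q=\pm c=\tfrac12$ and $s=0$.

The cascade amplitude is $\mathcal A_\omega a+e^{-i\gamma}\bar{\mathcal A}_\omega b$, so the helicity density matrix is

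$$
\rho_f=p_f\,aa^\dagger+q_f\,bb^\dagger+\big[(c_f+is_f)e^{-i\gamma}\,ba^\dagger+\text{h.c.}\big]. \tag{3}
$$

The matrix $\bar\rho_f$ for $\bar\Lambda_b^0\to\bar\Lambda[\bar f]_D$ has $\gamma\to-\gamma$.

With $S,P=(\mathcal H_+\pm\mathcal H_-)/\sqrt2$, the Lee–Yang parameters $(\alpha,\beta,\gamma')$ are the expectation values of $\boldsymbol\tau=(\sigma_3,-\sigma_2,\sigma_1)$. These matrices obey the Pauli algebra. To a Hermitian matrix $\rho=\frac12(N^0+\mathbf N\cdot\boldsymbol\tau)$ we assign the four-vector $N$, whose Minkowski square is $4\det\rho$. The four-vectors of $\rho_f$ and $\bar\rho_f$ are observable:

$$
N_f=\Gamma_f(1,\alpha,\beta,\gamma'),\qquad \bar N_f=\bar\Gamma_f(1,-\bar\alpha,-\bar\beta,\bar\gamma'),
$$

where $\Gamma_f$ and $\bar\Gamma_f$ are the rates.

Put $\tau^0=1$ and define the real four-vectors $A^\mu=a^\dagger\tau^\mu a$, $B^\mu=b^\dagger\tau^\mu b$ and $X^\mu+iY^\mu=2a^\dagger\tau^\mu b$. The $CP$-even and $CP$-odd parts of Eq. (3) are

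$$
\begin{aligned}
\Sigma_f&\equiv\tfrac12(N_f+\bar N_f)=p_fA+q_fB+\cos\gamma\,(c_fX-s_fY),\\
\Delta_f&\equiv\tfrac12(N_f-\bar N_f)=\sin\gamma\,(s_fX+c_fY).
\end{aligned}\tag{4}
$$

Let $W$ be the matrix with columns $a$ and $b$. The vector $pA+qB+xX+yY$ represents $W\left(\begin{smallmatrix}p&x+iy\\x-iy&q\end{smallmatrix}\right)W^\dagger$, so its square is $4|\det W|^2(pq-x^2-y^2)$. Hence

$$
2A\cdot B=-X\cdot X=-Y\cdot Y=4|\det W|^2\equiv K, \tag{5}
$$

and all other products among $A,B,X,Y$ vanish.

### B. $CP$ asymmetries from $CP$-averaged observables

Let $\mathbf n_c$ and $\mathbf n_u$ be the unit vectors $(\alpha,\beta,\gamma')$ of the flavor modes $\Lambda D^0$ and $\Lambda\bar D^0$, which have no $CP$ asymmetry. Assume $\mathbf n_c\neq\mathbf n_u$, or equivalently $K\ne0$, and define

$$
\mathbf m=\frac{\mathbf n_c-\mathbf n_u}{1-\mathbf n_c\cdot\mathbf n_u},\qquad 
\mathbf k=\frac{\mathbf n_c\times\mathbf n_u}{1-\mathbf n_c\cdot\mathbf n_u}. \tag{6}
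$$

The matrix

$$
\frac{(1+\mathbf n_c\cdot\boldsymbol\tau)(1-\mathbf n_u\cdot\boldsymbol\tau)}{2(1-\mathbf n_c\cdot\mathbf n_u)}=\frac{1+Z}2,\qquad Z=(\mathbf m-i\mathbf k)\cdot\boldsymbol\tau,
$$

annihilates $b$, has its range along $a$, and has unit trace. Thus $Za=a$ and $Zb=-b$.

Consider the linear map $J\rho=\frac i2(Z\rho-\rho Z^\dagger)$. It annihilates $aa^\dagger$ and $bb^\dagger$, multiplies $ba^\dagger$ by $-i$, and multiplies $ab^\dagger$ by $i$. Therefore $JA=JB=0$, $JX=Y$ and $JY=-X$, and Eq. (4) gives $\Delta_f=\tan\gamma\,J\Sigma_f$. The components of $J$ follow from the Pauli algebra:

$$
Z\rho-\rho Z^\dagger=[\mathbf m\cdot\boldsymbol\tau,\rho]-i\{\mathbf k\cdot\boldsymbol\tau,\rho\}
=i(\mathbf m\times\mathbf N-N^0\mathbf k)\cdot\boldsymbol\tau-i\,\mathbf k\cdot\mathbf N .
$$

We obtain, for every $D$ sample,

$$
\boxed{\;\Delta_f^0=\tan\gamma\;\mathbf k\cdot\boldsymbol\Sigma_f,\qquad 
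\boldsymbol\Delta_f=\tan\gamma\,\big(\Sigma_f^0\,\mathbf k-\mathbf m\times\boldsymbol\Sigma_f\big).\;}\tag{7}
$$

All four $CP$-odd observables, including their signs, are fixed by $\gamma$ and $CP$-even observables. No further equality holds for a general sample: since $W$ is invertible, Eq. (3) yields every positive semidefinite $\rho_f$ as the sample varies.

For $D_\pm$, the size of $CP$ violation follows from rates alone. A spin observable $O$ with $-1\le O\le1$ has the asymmetry

$$
a_O=\frac{{\rm tr}[O(\rho-\bar\rho)]}{{\rm tr}(\rho+\bar\rho)} .
$$

The eigenvalues of $\rho-\bar\rho$ are $\Delta^0\pm|\boldsymbol\Delta|$. Their product is $\Delta\cdot\Delta\le0$ by Eq. (5). Hence $\max_O|a_O|=|\boldsymbol\Delta|/\Sigma^0$, attained at $O=\boldsymbol\Delta\cdot\boldsymbol\tau/|\boldsymbol\Delta|$.

Equation (4) gives $\Delta_\pm=\pm\frac12\sin\gamma\,Y$ and $\mathcal B_+-\mathcal B_-=\cos\gamma\,X^0$, where $\mathcal B_\pm=\Sigma^0_\pm$ are the $CP$-averaged branching fractions. The Lagrange identity reads $K=4A^0B^0-(X^0)^2-(Y^0)^2$. It follows that $|\mathbf Y|^2=K+(Y^0)^2=4A^0B^0-(X^0)^2$, and so

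$$
\boxed{\;\mathcal B_\pm^2\,\max_O a_O^2(D_\pm)=\mathcal B_{D^0}\mathcal B_{\bar D^0}\sin^2\gamma-\tfrac14(\mathcal B_+-\mathcal B_-)^2\tan^2\gamma .\;}\tag{8}
$$

This equality also holds for $K=0$. At fixed branching fractions, rescattering can move $CP$ violation between observables but cannot change its maximum.

### C. The angle $\gamma$ from polarized baryons

Flavor-pure modes are hard to reconstruct, and they can be avoided. For two samples put $d=c_1s_2-c_2s_1$. Equations (4) and (5) give

$$
\Delta_j\cdot\Delta_l=-K\sin^2\gamma\,(c_jc_l+s_js_l),\qquad 
\Delta_1\cdot\Sigma_2=Kd\sin\gamma\cos\gamma .
$$

The determinant of the first matrix is $K^2d^2\sin^4\gamma$. Thus, whenever $\Delta_1\cdot\Sigma_2\neq0$,

$$
\tan^2\gamma=\frac{(\Delta_1\cdot\Delta_1)(\Delta_2\cdot\Delta_2)-(\Delta_1\cdot\Delta_2)^2}{(\Delta_1\cdot\Sigma_2)^2}. \tag{9}
$$

The normalization of each sample cancels.

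For $D_\pm$, the angular content of Eq. (7) includes the cross-ratio relation of Ref. [10]. Because Eq. (7) is linear, it also covers the rates and survives integration over the $D$ phase space. This is why Eq. (9) applies to multibody samples of unknown coherence.

### D. The angle $\gamma$ from unpolarized baryons

Without polarization, $\beta$ and $\gamma'$ cannot be measured. Divide the events into two *classes* $i=1,2$, for example the two hemispheres of the proton helicity angle $\theta$ in $\Lambda\to p\pi^-$. Class $i$ accepts helicity $h$ with probability

$$
r_{ih}=\tfrac12\int d\cos\theta\;\epsilon_i(\theta)\,(1+h\,\alpha_\Lambda\cos\theta).
$$

We assume that the efficiency factorizes as $\epsilon_i\epsilon_f$. We also assume that production and detection are $CP$ symmetric up to one unknown factor $\kappa>0$ for antibaryons. Departures from these two conditions must be corrected beforehand. The numbers $r_{ih}$ need not be known.

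Define

$$
A_i=\sum_hr_{ih}|a_h|^2,\qquad B_i=\sum_hr_{ih}|b_h|^2,\qquad X_i+iY_i=2\sum_hr_{ih}a_h^*b_h .
$$

From here to the end of this section, $A,B,X,Y$ denote two-component columns indexed by $i$. By Eq. (3), the expected counts of a process and of its $CP$ conjugate are

$$
\left.\begin{matrix}M_{if}\\ \bar M_{if}/\kappa\end{matrix}\right\}
=p_fA_i+q_fB_i+\cos\gamma\,(c_fX_i-s_fY_i)\pm\sin\gamma\,(s_fX_i+c_fY_i). \tag{10}
$$

Take two conjugate pairs of samples, $(f_1,\bar f_1)$ and $(f_2,\bar f_2)$. Examples are $K^\mp\pi^\pm$ and two mirror regions of the $K_S^0\pi^+\pi^-$ Dalitz plot. This gives sixteen counts. Form the $2\times2$ matrices

$$
(M_{\rm ev})_{ij}=\tfrac12(M_{if_j}+M_{i\bar f_j}),\qquad (M_{\rm od})_{ij}=\tfrac12(M_{if_j}-M_{i\bar f_j}),
$$

and likewise $\bar M_{\rm ev}$ and $\bar M_{\rm od}$. In each sector put $\Sigma=\frac12(M+\bar M/\kappa)$ and $\Delta=\frac12(M-\bar M/\kappa)$. With $p,q,c,s$ regarded as columns indexed by $j$, Eq. (10) gives

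$$
\begin{aligned}
\Sigma_{\rm ev}&=\tfrac12(A+B)(p+q)^T+\cos\gamma\,Xc^T, &\qquad \Delta_{\rm ev}&=\sin\gamma\,Yc^T,\\
\Sigma_{\rm od}&=\tfrac12(A-B)(p-q)^T-\cos\gamma\,Ys^T, &\qquad \Delta_{\rm od}&=\sin\gamma\,Xs^T.
\end{aligned}\tag{11}
$$

The first term of each $\Sigma$ is what Ref. [16] subtracts using flavor-tagged data. Matrix inversion removes it instead. Suppose that a $2\times2$ matrix $Q=uv^T+xz^T$ is invertible. Then $Q=UV^T$ with invertible $U=(u,x)$ and $V=(v,z)$. Hence $V^TQ^{-1}U=1$, and in particular $z^TQ^{-1}x=1$. Applied to Eq. (11), this gives

$$
c^T\Sigma_{\rm ev}^{-1}X=\frac1{\cos\gamma},\qquad s^T\Sigma_{\rm od}^{-1}Y=-\frac1{\cos\gamma}. \tag{12}
$$

The trace of $\Delta_{\rm ev}\Sigma_{\rm ev}^{-1}\Delta_{\rm od}\Sigma_{\rm od}^{-1}$ is $\sin^2\gamma$ times the product of these two numbers. Therefore

$$
\boxed{\;\tan^2\gamma=-\,{\rm tr}\big(\Delta_{\rm ev}\Sigma_{\rm ev}^{-1}\Delta_{\rm od}\Sigma_{\rm od}^{-1}\big).\;}\tag{13}
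$$

The only condition is that the two inverses exist, which can be checked in the data. With $[u,x]=u_1x_2-u_2x_1$,

$$
\begin{aligned}
\det\Sigma_{\rm ev}&=\tfrac12\cos\gamma\,[A+B,X]\,[p+q,c],\\
\det\Sigma_{\rm od}&=-\tfrac12\cos\gamma\,[A-B,Y]\,[p-q,s].
\end{aligned}\tag{14}
$$

The two sectors may use different samples, so $K^+K^-$ can serve as a column of the even matrices.

The same counts determine $\kappa$. In each sector, $T=\Delta\Sigma^{-1}$ has rank at most one, so

$$
\det(xM-\bar M)=\det\Sigma\;(x-\kappa)\,\big[x-\kappa+(x+\kappa)\,{\rm tr}\,T\big]. \tag{15}
$$

If ${\rm tr}\,T_{\rm ev}\ne{\rm tr}\,T_{\rm od}$, then $\kappa$ is the only common positive root of the even and odd polynomials. Appendix B shows that all these conditions hold generically.

Equation (13) leaves the solutions $\pm\gamma$ and $\pm\gamma+\pi$. These data cannot do better, because the counts are invariant under both

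$$
(\gamma,b)\to(\gamma+\pi,-b),\qquad (\gamma,a,b,s)\to(-\gamma,a^*,b^*,-s).
$$

Finally, the proof used only the form of Eq. (10). That form holds for any hadronic system recoiling against the $D$, once $\sum_h$ is replaced by a sum over spins and an integral over phase space. This has two consequences:

- Feed-down from $\Lambda_b^0\to\Sigma^0D$ or $\Lambda D^*$ changes only $A_i,B_i,X_i,Y_i$. It does not bias Eq. (13), provided the efficiency still factorizes.
- The two classes may be different decays. One may be $\Lambda_b^0\to DpK^-$, or $\Lambda_b^0\to Dp\pi^-$, whose opposite CKM sign is absorbed in $b$. No resonance model is needed.

## III. Numerical analysis

### A. Input parameters

The following numbers are arithmetic consequences of published central values and inherit their model uncertainties. No fit or simulation is involved. The rescattering results are collected in Table I.

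**Table I.** Central values from Ref. [8]. The branching fractions $\mathcal B$ and their $S$-wave parts $\mathcal B^S$ are in units of $10^{-5}$. The last two columns are defined in Sec. III B.

| Mode | $\mathcal B$ | $\mathcal B^S$ | $a^{\rm dir}_{CP}$ | $\mathbf a_{CP}$ | $\langle\mathbf n\rangle$ |
|---|---|---|---|---|---|
| $D^0$ | 0.524 | 0.368 | – | – | – |
| $\bar D^0$ | 1.348 | 1.238 | – | – | – |
| $D_+$ | 0.631 | 0.525 | $0.28$ | $(-0.47,-0.05,-0.25)$ | $(-0.37,-0.16,0.74)$ |
| $D_-$ | 1.241 | 1.082 | $-0.14$ | $(0.23,0.00,0.13)$ | $(-0.45,-0.38,0.76)$ |

We read the tabulated $\mathcal B_\pm$ as $CP$ averages. The required identity $\Delta_+^0+\Delta_-^0=0$ then holds within rounding, as $0.177-0.174$. Reading them as $\Lambda_b^0$ rates would give $0.138-0.202$.

In our sign convention, the PQCD amplitudes [7] are, up to a common factor,

$$
(S,P)_a=(4.5-4.3i,\,-3.3+2.4i),\qquad (S,P)_b=0.37\,(3.1-12.3i,\,-2.2+11.1i).
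$$

For $D\to K\pi$ we use $r_D=0.0587$ and $\delta_D=190^\circ$ [18], and neglect mixing.

### B. Definitions of the observables

As in Ref. [8], $a_{CP}^{\rm dir}=\Delta^0/\Sigma^0$ and

$$
\langle\mathbf n\rangle=\tfrac12(\alpha-\bar\alpha,\;\beta-\bar\beta,\;\gamma'+\bar\gamma'),\qquad 
\mathbf a_{CP}=\tfrac12(\alpha+\bar\alpha,\;\beta+\bar\beta,\;\gamma'-\bar\gamma').
$$

Substituting in the definitions of $\Sigma$ and $\Delta$ gives

$$
\mathbf w\equiv\frac{\boldsymbol\Sigma}{\Sigma^0}=\langle\mathbf n\rangle+a^{\rm dir}_{CP}\,\mathbf a_{CP},\qquad 
\frac{\boldsymbol\Delta}{\Sigma^0}=\mathbf a_{CP}+a^{\rm dir}_{CP}\langle\mathbf n\rangle .
$$

The vector $\mathbf w$ is measured directly by merging the baryon events with the $CP$-reflected antibaryon events. Equation (7) becomes

$$
a^{\rm dir}_{CP}=\tan\gamma\,\frac{\mathbf w\cdot(\mathbf n_c\times\mathbf n_u)}{1-\mathbf n_c\cdot\mathbf n_u},\qquad 
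\mathbf a_{CP}=\frac{\tan\gamma\,(\mathbf k-\mathbf m\times\mathbf w)-a^{\rm dir}_{CP}\,\mathbf w}{1-(a^{\rm dir}_{CP})^2}. \tag{16}
$$

For $D_\pm$, both $\langle\mathbf n\rangle+\mathbf a_{CP}$ and $\langle\mathbf n\rangle-\mathbf a_{CP}$ are unit vectors, so

$$
\max_Oa_O^2=1-\big[1-(a^{\rm dir}_{CP})^2\big]\big(1-|\mathbf a_{CP}|^2\big). \tag{17}
$$

The choice $O=\sigma_3$ defines the helicity-weighted asymmetry $a^{\rm hel}_{CP}=a_{CP}^\alpha+a_{CP}^{\rm dir}\langle\alpha\rangle$. It needs no $\Lambda_b^0$ polarization.

### C. Numerical results

- **Check of the exact asymmetry formula:**

  At $\gamma=65.5^\circ$, the PQCD amplitudes give $\mathbf k=(-0.578,-4.944,-2.836)$ and $\mathbf w(D_+)=(-0.9492,-0.0200,0.2916)$. Thus $\mathbf k\cdot\mathbf w=-0.179$, and Eq. (16) yields $a^{\rm dir}_{CP}=-0.39$. Squaring the amplitudes directly gives $-49.4/125.9=-0.39$.

- **The weak phase contained in the rescattering results:**

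  By Eq. (17), the left side of Eq. (8) equals $0.136\times10^{-10}$ for both $D_+$ and $D_-$. Solving $0.7064\sin^2\gamma-0.0930\tan^2\gamma=0.136$ gives $\gamma=65.5^\circ$ or $28.8^\circ$. Equation (5) selects the first root, because it implies
  $$\cos^2\gamma=-\frac{(\Sigma_+-\Sigma_-)^2}{(\Sigma_++\Sigma_-)^2}\approx0.16 .$$
  The Wolfenstein parameters printed in Ref. [8] correspond instead to $68.0^\circ$, where the right side of Eq. (8) is only $0.037\times10^{-10}$. That angle also violates the bound
  $$|\cos\gamma|\ge\frac{|\mathcal B^S_+-\mathcal B^S_-|}{2\sqrt{\mathcal B^S_{D^0}\mathcal B^S_{\bar D^0}}}=0.413 .$$
  The tables of Ref. [8] should therefore be read as predictions at $\gamma\approx65.5^\circ$.

- **Helicity cancellation and the largest asymmetry:**

  Table II shows that the two helicities have large asymmetries of opposite sign, which partly cancel in $a_{CP}^{\rm dir}$. The helicity-weighted asymmetry is twice as large and reaches about 98% of the maximum. Its measurement is diluted by the analyzing power $\alpha_\Lambda$, so the gain in significance is less than a factor of two.

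  **Table II.** Asymmetries implied by Table I. The single-helicity entries are $(a_{CP}^{\rm dir}\pm a_{CP}^{\rm hel})/(1\pm w_\alpha)$.

  | Mode | $a^{\rm dir}_{CP}$ | $h=+$ | $h=-$ | $a^{\rm hel}_{CP}$ | $\max_O\lvert a_O\rvert$ |
  |---|---|---|---|---|---|
  | $D_+$ | $0.28$ | $-0.59$ | $0.57$ | $-0.57$ | $0.58$ |
  | $D_-$ | $-0.14$ | $0.30$ | $-0.29$ | $0.29$ | $0.30$ |

- **Extension to $D\to K\pi$:**

  Table I fixes $X^0=-1.47\times10^{-5}$ and $Y^0=0.385\times10^{-5}$. For $K^-\pi^+$ one has $(p,q,c+is)\propto(1,r_D^2,r_De^{-i\delta_D})$, and $K^+\pi^-$ is its conjugate. Equation (4) gives
  $$a^{\rm dir}_{CP}(K^-\pi^+)\approx-0.06,\qquad a^{\rm dir}_{CP}(K^+\pi^-)\approx-0.005,$$
  with a $CP$-averaged rate ratio $\Gamma(K^+\pi^-)/\Gamma(K^-\pi^+)\approx2.5$. In the rescattering model the larger asymmetry thus appears in the nominally favored mode.

- **Choice of the two classes:**

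  For the two proton hemispheres, $[A+B,X]$ is proportional to $w_\alpha(D_+)-w_\alpha(D_-)$. This difference is only about $-0.02$ in both models. If either model is accurate, Eq. (13) applied to $\Lambda D$ alone is exact but statistically weak.

  A better choice is $\Lambda_b^0\to\Lambda D$ as class 1 and $\Lambda_b^0\to Dp\pi^-$ as class 2. The latter has the same final-state particles and a CKM amplitude ratio of about $0.02$. The baryonic brackets in Eq. (14) are then approximately $-A_2X_1$ and $-A_2Y_1$. Neither is close to zero: $(X_1,Y_1)/(A_1+B_1)$ equals $(-0.79,0.21)$ for rescattering and $(0.79,-0.57)$ for PQCD.

## IV. Conclusion

We have expressed the $CP$ asymmetries of $\Lambda_b^0\to\Lambda D$ through $\gamma$ and $CP$-averaged observables, for arbitrary rescattering and arbitrary $D$ final states. For $D_\pm$, the maximal asymmetry follows from $\gamma$ and the branching fractions. In the rescattering model it is twice the direct asymmetry and is almost fully accessible without polarization.

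Equation (13) determines $\tan^2\gamma$ from unpolarized event counts with no hadronic or charm input. Its discrete ambiguity is unavoidable, and its data set is minimal in the sense of Appendix A.

We have not calculated the absolute branching fractions, which remain model dependent. Nor have we estimated the experimental precision. Where reliable charm inputs exist, including them will reduce the statistical error, and Eq. (13) then provides a cross-check that does not depend on them.

## Appendix A: Two classes and two conjugate pairs are necessary

Consider finitely many classes and samples of unpolarized $\Lambda_b^0\to\Lambda D$ decays. Suppose that nothing is known about the samples except their $CP$ pairing, and nothing about the $r_{ih}$ except positivity. Take a point with $K\ne0$, $r_{ih}>0$ and $p_fq_f>0$. The matrices

$$
t_i=\begin{pmatrix}A_i&\frac12(X_i+iY_i)\\ \frac12(X_i-iY_i)&B_i\end{pmatrix}=W^\dagger\,{\rm diag}(r_{i+},r_{i-})\,W
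$$

are then positive definite. Since Eq. (2) defines a Gram matrix, the only further restriction on a sample is $c^2+s^2\le pq$. A self-conjugate sample has in addition $p=q$ and $s=0$.

First rescale $(X_i,Y_i)\to\xi(X_i,Y_i)$ and $(c,s)\to(c,s)/\xi$, with $\xi$ slightly above 1. The counts are unchanged, the $t_i$ stay positive definite, and $c^2+s^2<pq$ becomes strict. We now reproduce the counts with any $\tilde\gamma$ sufficiently close to $\gamma$.

*One class, with $A_1\neq B_1$.* Multiply every $(c,s)$ by $\sin\gamma/\sin\tilde\gamma$. This preserves both $\Delta$'s in Eq. (11). Solve the two $\Sigma$ equations for $p+q$ and $p-q$. Self-conjugate samples remain self-conjugate, and the strict inequalities persist by continuity. Every positive definite $t_1$ arises from some $W$, so the new parameters are admissible.

*Any number of classes, but only one pair with $f\neq\bar f$, having $p\ne q$.* Keep all $p,q,c$ and $A_i+B_i$ fixed, and set

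$$
\tilde X_i=\frac{\cos\gamma}{\cos\tilde\gamma}X_i,\qquad 
\tilde Y_i=\frac{\sin\gamma}{\sin\tilde\gamma}Y_i,\qquad 
\tilde s=\frac{\tan\gamma}{\tan\tilde\gamma}\,s,
$$

$$
\tilde A_i-\tilde B_i=A_i-B_i+\frac{2(\cos\tilde\gamma\,\tilde Y_i\tilde s-\cos\gamma\,Y_is)}{p-q}.
$$

Every entry of Eq. (11) is unchanged, including those of any self-conjugate samples. The map $t_i\to\tilde t_i$ is linear, independent of $i$ and close to the identity. The $\tilde t_i$ are therefore positive definite and span at most two real dimensions. A positive definite matrix and a Hermitian matrix can be diagonalized by one congruence. Hence $\tilde t_i=\tilde W^\dagger{\rm diag}(\tilde r_{i+},\tilde r_{i-})\tilde W$ with $\tilde r_{ih}>0$, and the new parameters are again admissible.

In both cases a whole interval of $\gamma$ gives identical counts.

## Appendix B: An exact example

Take $\cos\gamma=\frac35$, $\sin\gamma=\frac45$, $r_{ih}=\delta_{ih}$, $a=(1,2)$ and $b=(1+i,\,i)$. Let the two samples have $(p,q,c,s)=(15,5,5,5)$ and $(10,10,0,5)$. Then

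$$
\Sigma_{\rm ev}=\begin{pmatrix}36&30\\50&50\end{pmatrix},\quad 
\Delta_{\rm ev}=\begin{pmatrix}8&0\\16&0\end{pmatrix},\quad 
\Sigma_{\rm od}=\begin{pmatrix}-11&-6\\3&-12\end{pmatrix},\quad 
\Delta_{\rm od}=\begin{pmatrix}8&8\\0&0\end{pmatrix},
$$

$$
T_{\rm ev}=\begin{pmatrix}4/3&-4/5\\8/3&-8/5\end{pmatrix},\qquad 
T_{\rm od}=\begin{pmatrix}-4/5&-4/15\\0&0\end{pmatrix}.
$$

This gives $-{\rm tr}(T_{\rm ev}T_{\rm od})=16/9=\tan^2\gamma$. The determinants of the $\Sigma$'s are $300$ and $150$, and the traces of the $T$'s are $-4/15$ and $-4/5$. The exceptional cases of Eqs. (13) and (15) are thus the zeros of polynomials that do not vanish identically, and they form a set of measure zero.

## References

[1] LHCb Collaboration, Nature **643**, 1223 (2025).

[2] M. Gronau and D. London, Phys. Lett. B **253**, 483 (1991); M. Gronau and D. Wyler, Phys. Lett. B **265**, 172 (1991).

[3] J. Brod and J. Zupan, JHEP **01** (2014) 051.

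[4] T. D. Lee and C. N. Yang, Phys. Rev. **108**, 1645 (1957).

[5] A. K. Giri, R. Mohanta and M. P. Khanna, Phys. Rev. D **65**, 073029 (2002).

[6] C.-Q. Geng, X.-N. Jin, C.-W. Liu, Z.-Y. Wei and J. Zhang, Phys. Lett. B **834**, 137429 (2022).

[7] Z. Rui, Z.-T. Zou, Y. Li and Y. Li, arXiv:2604.17877.

[8] N. Li, H.-Q. Shang and Q. Qin, arXiv:2606.04630.

[9] S. Zhang, Y. Jiang, Z. Chen and W. Qian, arXiv:2112.12954.

[10] Y. Du, C.-Q. Geng, X.-G. He, C.-W. Liu, S.-L. Liu and X.-Y. Liu, arXiv:2605.09682.

[11] LHCb Collaboration, JHEP **06** (2020) 110.

[12] D. Atwood, I. Dunietz and A. Soni, Phys. Rev. Lett. **78**, 3257 (1997).

[13] A. Giri, Y. Grossman, A. Soffer and J. Zupan, Phys. Rev. D **68**, 054018 (2003).

[14] T. Gershon and A. Poluektov, arXiv:0910.5437.

[15] LHCb Collaboration, JHEP **02** (2021) 169.

[16] J. V. Backus, M. Freytsis, Y. Grossman, S. Schacht and J. Zupan, arXiv:2211.05133.

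[17] Y. Grossman, A. Soffer and J. Zupan, Phys. Rev. D **72**, 031501 (2005).

[18] LHCb Collaboration, JHEP **12** (2021) 141.
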